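\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SX}{\mathrm{S}_{X^+}}
\newcommand{\SY}{\mathrm{S}_{Y^+}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Recovering a reflexive Banach lattice from its positive sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an atomless reflexive Banach lattice and let $Y$ be an arbitrary Banach lattice. We prove that every surjective isometry from the set $\SX$ of positive norm-one elements of $X$ onto $\SY$ extends uniquely to a linear lattice isometry from $X$ onto $Y$. This solves Tingley's problem for positive spheres in every reflexive Banach function space over an atomless measure, with no assumption of smoothness, strict convexity or symmetry on the norm. Atoms can be allowed if both lattices are infinite-dimensional and their norms are order continuous and Fr\'echet smooth.

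Some hypotheses are needed. We show that the problem has a negative answer for two-dimensional Banach lattices, for unitarily invariant norms on the Hermitian $2\times2$ matrices, and for renormed spin factors of any dimension.

The main tool is a metric relation, that of escaping from a ball, which detects the supports of positive elements near the smooth points of the sphere.
\end{abstract}

\maketitle

\section{Introduction}

How much of a Banach space can be read from the distances between its unit vectors? Tingley's problem \cite{Tingley} asks whether a surjective isometry between two unit spheres must extend to a real linear isometry. After many partial solutions (see the survey \cite{Peralta18}), a proof for all Banach spaces has appeared in a recent preprint of OpenAI \cite{OpenAI}.

An ordered Banach space $X$ carries a much smaller candidate for a metric invariant, its \emph{positive sphere} $\SX=\{x\in X: x\geq0,\ \|x\|=1\}$. \emph{Tingley's problem for positive spheres}, proposed by A.M. Peralta (see \cite{Peralta18} and \cite[Problem 1]{LNW21}), asks whether every surjective isometry $\Delta:\SX\to\SY$ between the positive spheres of two ordered Banach spaces extends to a positive linear isometry from $X$ onto $Y$. The method of \cite{OpenAI} does not apply here. It prolongs chords until they meet the sphere again, and a prolonged chord may leave the positive cone.

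One line of work on this problem concerns operator algebras with their usual norm. The answer is positive for matrix algebras (G. Nagy \cite{Nagy}), for $B(H)$ (Peralta \cite{Peralta19}), and for AW$^*$-algebras and unital C$^*$-algebras of real rank zero (C.-W. Leung, C.-K. Ng and N.-C. Wong \cite{LNWtams,LNW26}). Peralta and P. Saavedra \cite{PS} settled the case of JBW$^*$-algebras whose type $I_2$ part is atomic. Their paper is the starting point of this one. Its strategy is to express the order structure in terms of distances, and then to linearize.

A second line concerns function spaces. The closest precedent of our results is the solution for $L_p$-spaces and $C(K)$-spaces by Leung, Ng and Wong \cite{LNW21}. It has been followed by results on $C_0(L)$-spaces \cite{ELM} and on several concrete spaces of absolutely continuous, Sobolev and differentiable functions \cite{EHKL,LinAC,LinSob,LinC1}. In each of these works the norm is given by a formula. For instance, disjointness in $L_p$ and the peak and zero sets in $C(K)$ can be read from one special value of the distance. A general lattice norm has no such special value. As far as we know, the problem has not been solved for any class of Banach lattices defined by isomorphic properties alone.

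In this paper we solve it for all atomless reflexive Banach lattices. The class contains every reflexive Orlicz, Musielak--Orlicz, Lorentz or mixed-norm space over an atomless measure, and every equivalent lattice renorming of such a space.

In Section~\ref{sec:escape} we introduce a substitute for the missing special distance. Suppose that $x\in\SX$ vanishes on a set, and let $z$ be obtained from $x$ by adding a small bump on that set. Positivity prevents $x$ from moving away from all the points near $z$ at once. A point which is close to $x$, but strictly positive under the bump, can do so. This distinction is purely metric. We use it to prove that $\Delta$ preserves inclusions of supports near every point at which both norms are Fr\'echet differentiable (Proposition~\ref{p:supports}).

Section~\ref{sec:faces} is devoted to the distances from a point to the faces $\{v\in\SX: v=0\text{ on }C\}$. By letting the set $C$ shrink we show that, for atomless $X$, the map $\Delta$ agrees with a weighted composition operator near each point of a dense set (Proposition~\ref{p:local}). Operators of this form are familiar from J. Lamperti's description of the isometries of $L_p$ \cite{Lamperti}.

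In Section~\ref{sec:example} we show that the problem has a negative answer in general, already for two-dimensional lattices (Example~\ref{ex:spin}). As in \cite{PS}, the counterexample comes from spin factors, although here it is the norm that is changed.

Section~\ref{sec:main} contains the main result: \emph{if $X$ is an atomless reflexive Banach lattice and $Y$ is any Banach lattice, then every surjective isometry $\Delta:\SX\to\SY$ extends uniquely to a linear lattice isometry from $X$ onto $Y$} (Theorem~\ref{t:main}). The remaining difficulty at that stage is to continue a local linear extension across the corners of the sphere. We also obtain the same conclusion for infinite-dimensional lattices, with or without atoms, whose norms are order continuous and Fr\'echet smooth (Theorem~\ref{t:smooth}). We do not settle the problem for all Banach lattices, and the cases left open are listed at the end.

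\section{Escaping from a ball and the preservation of supports}\label{sec:escape}

All Banach spaces are real and non-zero. A \emph{lattice isometry} is a surjective linear isometry which preserves the lattice operations. For $v\neq0$ we write $[v]=v/\|v\|$. We shall often use that
\begin{equation}\label{eq:normalize}
\|[v]-v\|=\big|\|v\|-1\big|,\qquad \|[v]-[w]\|\leq 2\|v-w\|/\|w\|.
\end{equation}

A Banach space is an \emph{Asplund space} if every continuous convex function on it is Fr\'echet differentiable on a dense $G_\delta$ set. We call a Banach lattice \emph{admissible} if it is an Asplund space and its norm is order continuous. Reflexive lattices are admissible. So are the lattices whose norm is order continuous and Fr\'echet smooth, that is, Fr\'echet differentiable away from $0$. Closed sublattices of admissible lattices are admissible. We refer to \cite{MN} and \cite{Phelps} for these standard facts.

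\emph{Throughout Sections~\ref{sec:escape} and~\ref{sec:faces}, $X$ and $Y$ are separable admissible Banach lattices and $\Delta:\SX\to\SY$ is a surjective isometry.}

By \cite[Theorem 1.b.14]{LT}, we can regard $X$ as an ideal of $L_1(\Omega,\mu)$ containing $L_\infty(\Omega,\mu)$, where $\mu$ is a probability measure. The elements of $X^*$ are then measurable functions acting by integration, and $X$ is atomless if and only if $\mu$ is. We represent $Y$ in the same way on $(\Omega',\nu)$. Sets are measurable and are taken modulo null sets, $C^c$ is the complement of $C$, and $\supp v=\{v\neq0\}$. An Asplund space contains no copy of $\ell_1$, so the norm of $X^*$ is order continuous too \cite[Theorem 2.4.14]{MN}. Hence
\begin{equation}\label{eq:small}
\|v\one_C\|\to0\quad\text{and}\quad\|\varphi\one_C\|\to0\quad\text{as }\mu(C)\to0\qquad(v\in X,\ \varphi\in X^*).
\end{equation}

We call $x$ a \emph{smooth point} if the norm is Fr\'echet differentiable at $x$, and we denote the derivative by $x^*$. Changes of sign are isometries of $X$. Therefore $x^*$ vanishes outside $\supp x$, and $[|x|]$ is smooth whenever $x$ is. In particular, the smooth points form a dense $G_\delta$ subset of $\SX$. By \v Smulyan's lemma, the norming functionals of $v$ tend to $x^*$ in norm as $v$ tends to a smooth point $x$.

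We fix, once and for all, the constants
$$\eta=\tfrac1{100},\qquad\varepsilon=\eta^3.$$
Let $x_0\in\SX$ be a smooth point. By \v Smulyan's lemma there is $\rho\in(0,1)$ such that
\begin{equation}\label{eq:flat}
\big|\|a\|-\|b\|-x_0^*(a-b)\big|\leq\varepsilon\|a-b\|\qquad\text{whenever }\|a-x_0\|,\|b-x_0\|<\rho.
\end{equation}
If $u$ is disjoint from $a$, then $\|a+tu\|=\|a-tu\|$ for all $t$. Applying \eqref{eq:flat} with $t$ small, we get
\begin{equation}\label{eq:disjoint}
|x_0^*(u)|\leq\varepsilon\|u\|\qquad\text{whenever }\|a-x_0\|<\rho\text{ and }|u|\wedge|a|=0.
\end{equation}

Given $x,z\in\SX$ and $r,c>0$, we say that $x$ \emph{escapes from $B(z,r)$ at rate $c$} if there are points $w\in\SX\setminus\{x\}$, arbitrarily close to $x$, such that
$$\|w-z'\|\geq\|x-z'\|+c\|w-x\|\qquad\text{for all }z'\in\SX\text{ with }\|z'-z\|\leq r.$$
This property involves only the metric of $\SX$, so it is preserved by $\Delta$ and by $\Delta^{-1}$.

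Escaping is an infinitesimal condition at $x$. The next lemma translates it into an inequality at a fixed scale, which survives small changes of $x$. With $x_0$ as above, a vector $u\in X$ will be called an \emph{$(s,c)$-witness} for the pair $(x,z)$ if
$$\|u\|\leq s,\quad \supp u^-\subseteq\supp x,\quad |x_0^*(u)|\leq2\eta s,\quad \|x-z-u\|\leq\|x-z\|-cs.$$

\begin{lemma}\label{l:escape}
Let $x_0$ and $\rho$ satisfy \eqref{eq:flat}. Let $x,z\in\SX$ be at distance less than $\rho/2$ from $x_0$, and let $0<s\leq\rho/4$ and $10\eta<c\leq1$.
\begin{enumerate}[$(a)$]
\item If $(x,z)$ has an $(s,c)$-witness, then $x$ escapes from $B(z,\eta s)$ at rate $c-10\eta$.
\item If $x$ escapes from $B(z,2s)$ at rate $c$, then $(x,z)$ has an $(s,c-7\eta)$-witness.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Let $u$ be a witness and let $\|z'-z\|\leq\eta s$. Then $\|x-z'-u\|\leq\|x-z'\|-(c-2\eta)s$. By convexity,
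\begin{equation}\label{eq:away}
\|x+tu-z'\|\geq\|x-z'\|+(c-2\eta)ts\qquad(t>0).
\end{equation}
Since $\supp u^-\subseteq\supp x$, order continuity gives
$$\|(x+tu)^-\|=t\|(u^--x/t)^+\|=o(t)\qquad(t\downarrow0).$$
By \eqref{eq:flat}, $\big|\|x+tu\|-1\big|\leq3\eta ts$ for $t\leq1$. Thus, for small $t$, the point $w_t=[(x+tu)^+]\in\SX$ satisfies $\|w_t-(x+tu)\|\leq4\eta ts$. It follows that $\|w_t-x\|\leq(1+4\eta)ts$, and \eqref{eq:away} yields
$$\|w_t-z'\|-\|x-z'\|\geq(c-6\eta)ts\geq(c-10\eta)\|w_t-x\|.$$
The left-hand side is strictly positive, so $w_t\neq x$. The points $w_t$ do not depend on $z'$, and they tend to $x$.

$(b)$ Choose $w$ as in the definition of escaping, with $t:=\|w-x\|\leq\eta s$, and put $m=(w-x)/t$. Then $\supp m^-\subseteq\supp x$ because $w\geq0$, and $|x_0^*(m)|\leq\varepsilon$ by \eqref{eq:flat}. Set
$$v=(z+sm)^+,\qquad e=(z+sm)^-,\qquad u=v-z=sm+e.$$
We have $|u|\leq s|m|$, $u^-\leq sm^-$ and $0\leq e\leq sm^-$. As $e$ is disjoint from $v$, \eqref{eq:disjoint} gives $|x_0^*(e)|\leq\varepsilon s$, and hence $|x_0^*(u)|\leq2\varepsilon s$. So $u$ has the first three properties of a witness.

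By \eqref{eq:flat}, $\big|\|v\|-1\big|\leq3\eta s$. The point $z'=[v]\in\SX$ therefore satisfies $\|z'-v\|\leq3\eta s$ and $\|z'-z\|\leq2s$. Let $\varphi$ be a norming functional of $w-z'$. Changing signs if necessary, we may assume that $\varphi\geq0$ on $\{w\geq z'\}$. Since $z'$ vanishes on $\supp e$, we have $\varphi(e)\geq0$. Moreover,
$$\varphi(w-z')=\|w-z'\|\geq\|x-z'\|+ct\geq\varphi(x-z')+ct,$$
so $\varphi(m)\geq c$, and consequently $\varphi(u)\geq cs$. We now apply $\varphi$ to the identity
$$x-z=(w-z')-tm+(z'-v)+u$$
and obtain
$$\|x-z\|\geq\|w-z'\|-4\eta s+cs\geq\|x-z'\|+(c-4\eta)s\geq\|x-v\|+(c-7\eta)s.$$
Since $x-v=x-z-u$, this is the fourth property.
\end{proof}

\begin{proposition}\label{p:supports}
Suppose that $x_0\in\SX$ and $\Delta(x_0)$ are smooth points. Then $x_0$ has an open neighbourhood $W$ in $\SX$ such that
$$\supp y\subseteq\supp x\iff\supp\Delta(y)\subseteq\supp\Delta(x)\qquad(x,y\in W).$$
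\end{proposition}

\begin{proof}
Choose $\rho$ so that \eqref{eq:flat} holds both at $x_0$ in $X$ and at $\Delta(x_0)$ in $Y$. Put
$$\delta=\rho/8,\qquad s_1=\eta\delta/2,\qquad s_2=\eta s_1/2,\qquad W=\{x\in\SX:\|x-x_0\|<\eta s_1/2\}.$$
The roles of $\Delta$ and $\Delta^{-1}$ are symmetric, so it suffices to prove one implication. Suppose that $x,y\in W$ and $\supp y\subseteq\supp x$, but that $\Delta(y)$ does not vanish on $D=\{\Delta(x)=0\}$. Let $k=[\Delta(y)\one_D]$, and define $z\in\SX$ by $\Delta(z)=[\Delta(x)+\delta k]$. Since $k$ is disjoint from $\Delta(x)$, \eqref{eq:flat} and \eqref{eq:disjoint} give
\begin{equation}\label{eq:bump}
\|\Delta(z)-\Delta(x)-\delta k\|\leq2\varepsilon\delta.
\end{equation}
In particular $\|z-x_0\|<\rho/2$, so Lemma~\ref{l:escape} is available in both spaces.

We have $\|\Delta(x)-\Delta(y)\|<\eta s_1\leq\eta\delta$. Hence
$$\|\Delta(y)-\Delta(z)+\delta k\|\leq3\eta\delta,\qquad\|\Delta(y)-\Delta(z)\|\geq(1-3\eta)\delta.$$
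Together with \eqref{eq:disjoint} and the inclusion $\supp k\subseteq\supp\Delta(y)$, this shows that $-\delta k$ is a $(\delta,1-6\eta)$-witness for $(\Delta(y),\Delta(z))$. We carry this information through four steps.
\begin{enumerate}[$(1)$]
\item By Lemma~\ref{l:escape}$(a)$, $\Delta(y)$ escapes from $B(\Delta(z),2s_1)$ at rate $1-16\eta$. So $y$ escapes from $B(z,2s_1)$ at the same rate.
\item By Lemma~\ref{l:escape}$(b)$, the pair $(y,z)$ has an $(s_1,1-23\eta)$-witness. Since $\supp y\subseteq\supp x$ and $\|x-y\|\leq\eta s_1$, the same vector is an $(s_1,1-25\eta)$-witness for $(x,z)$.
\item By Lemma~\ref{l:escape}$(a)$, $x$ escapes from $B(z,2s_2)$ at rate $1-35\eta$. So $\Delta(x)$ escapes from $B(\Delta(z),2s_2)$ at the same rate.
\item By Lemma~\ref{l:escape}$(b)$, the pair $(\Delta(x),\Delta(z))$ has an $(s_2,1-42\eta)$-witness $u$.
\end{enumerate}
This last witness is non-negative on $D$, and therefore $\|\delta k+u\|\geq\delta$. By \eqref{eq:bump},
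$$(1-42\eta)s_2\leq\|\Delta(x)-\Delta(z)\|-\|\Delta(x)-\Delta(z)-u\|\leq4\varepsilon\delta=16\eta s_2.$$
This is false for $\eta=\frac1{100}$.
\end{proof}

\section{Distances to faces and local linearity}\label{sec:faces}

For $C\subseteq\Omega$ we consider the face
$$F_C=\{v\in\SX: v=0\text{ on }C\}.$$
The same notation will be used in $Y$.

\begin{lemma}\label{l:distance}
Let $y\in\SX$, let $\varphi$ be a norming functional of $y$, and suppose that $y\one_{C^c}\neq0$. Then
$$\|y\one_C\|\leq\dist(y,F_C)\leq(1+\|\varphi\one_C\|)\,\|y\one_C\|.$$
\end{lemma}

\begin{proof}
The first inequality holds because $|y-v|\geq y\one_C$ for every $v\in F_C$. For the second, note that $\|y\one_{C^c}\|\geq1-\varphi(y\one_C)$. By \eqref{eq:normalize}, the point $[y\one_{C^c}]\in F_C$ is at distance at most $\|y\one_C\|+\varphi(y\one_C)$ from $y$.
\end{proof}

Let $\theta$ be a Boolean isomorphism between the measure algebras of two finite measure spaces. The measure of $\theta C$ tends to $0$ if and only if that of $C$ does. Moreover, $\theta$ induces a multiplicative lattice isomorphism $\Theta$ between the corresponding spaces of measurable functions, with $\Theta\one_C=\one_{\theta C}$. A map of the form $v\mapsto\omega\,\Theta v$, with $\omega>0$ almost everywhere, will be called a \emph{weighted composition}.

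\begin{lemma}\label{l:weights}
Let $W\subseteq\SX$ be open, and let $x_0\in W$ be such that $x_0$ and $\Delta(x_0)$ are strictly positive almost everywhere. Let $\Omega_0\subseteq\Omega$ contain no atom of $\mu$, and let $\theta$ be a Boolean isomorphism from the subsets of $\Omega_0$ onto the subsets of some $\Omega_0'\subseteq\Omega'$. Suppose that
$$\Delta(F_C\cap W)=F_{\theta C}\cap\Delta(W)$$
for all $C\subseteq\Omega_0$ of sufficiently small measure. Then
$$\Delta(y)=\Delta(x_0)\,\Theta(y/x_0)\quad\text{on }\Omega_0'\qquad(y\in W).$$
\end{lemma}

\begin{proof}
Fix $y\in W$, and let $\mu(C)\to0$ with $C\subseteq\Omega_0$. By Lemma~\ref{l:distance} and \eqref{eq:small}, both $\dist(y,F_C)$ and $\dist(\Delta(y),F_{\theta C})$ tend to $0$. Eventually they can be computed inside the open sets $W$ and $\Delta(W)$, and so they coincide. A second application of Lemma~\ref{l:distance} and \eqref{eq:small} gives
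\begin{equation}\label{eq:ratio}
\|\Delta(y)\one_{\theta C}\|=(1+o(1))\,\|y\one_C\|.
\end{equation}
This holds in particular for $y=x_0$.

Suppose that $\Delta(y)>\Delta(x_0)\Theta(y/x_0)$ on a non-null subset of $\Omega_0'$. Then there are numbers $0<\alpha<\beta$ and a non-null set $C_0\subseteq\Omega_0$ such that $y\leq\alpha x_0$ on $C_0$ and $\Delta(y)\geq\beta\Delta(x_0)$ on $\theta C_0$. The set $C_0$ has non-null subsets $C$ of arbitrarily small measure. For these, \eqref{eq:ratio} gives
$$\beta\|\Delta(x_0)\one_{\theta C}\|\leq\|\Delta(y)\one_{\theta C}\|\leq(\alpha+o(1))\|x_0\one_C\|=(\alpha+o(1))\|\Delta(x_0)\one_{\theta C}\|,$$
which is impossible. The reverse strict inequality is excluded in the same way.
\end{proof}

We say that $x\in\SX$ is \emph{regular} if both $x$ and $\Delta(x)$ are smooth and strictly positive almost everywhere. The sets $\{x\in\SX:\mu(\supp x)>1-1/n\}$ are open and dense in $\SX$, and the same is true in $\SY$. By Baire's theorem, the regular points are dense in $\SX$.

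\begin{proposition}\label{p:local}
Suppose that $X$ is atomless, and let $x_0\in\SX$ be regular. Then there is a lattice isometry $U:X\to Y$, given by a weighted composition, which agrees with $\Delta$ on a neighbourhood of $x_0$.
\end{proposition}

\begin{proof}
Let $W$ be given by Proposition~\ref{p:supports}. Let $\mathcal J$ be the family of zero sets of the elements of $W$, and let $\mathcal J'$ be the corresponding family for $\Delta(W)$. By that proposition, the rule $\theta\{y=0\}=\{\Delta(y)=0\}$ defines an order isomorphism $\theta:\mathcal J\to\mathcal J'$, and
$$\Delta(F_C\cap W)=F_{\theta C}\cap\Delta(W)\qquad(C\in\mathcal J).$$

Both families are closed under taking subsets. Indeed, if $y\in W$ and $C\subseteq Z=\{y=0\}$, then $[y+t\one_{Z\setminus C}]$ has zero set $C$, and it lies in $W$ for small $t>0$. Consequently $\theta$ preserves disjointness, and for each $C\in\mathcal J$ it is a Boolean isomorphism from the subsets of $C$ onto those of $\theta C$. If $\mu(C)$ is small, then $[x_0\one_{C^c}]\in W$, so $C\in\mathcal J$. Since $\mu$ is atomless, $\Omega$ has a finite partition $C_1,\dots,C_n$ into members of $\mathcal J$. The formula $\theta C=\bigcup_i\theta(C\cap C_i)$ extends $\theta$ to a Boolean isomorphism from the subsets of $\Omega$ onto the subsets of $\Omega_0'=\bigcup_i\theta C_i$.

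Put $Uv=\Delta(x_0)\Theta(v/x_0)$. By Lemma~\ref{l:weights}, $\Delta(y)=Uy$ on $\Omega_0'$ for all $y\in W$.

We claim that $\Omega_0'=\Omega'$. For small $t>0$ there is $y\in W$ with
$$\Delta(y)=\lambda\big(\Delta(x_0)+t\one_{\Omega'\setminus\Omega_0'}\big),$$
where $\lambda>0$ is the normalizing constant. Restricting to $\Omega_0'$ we get $Uy=\lambda Ux_0$, that is, $y=\lambda x_0$. Hence $\lambda=1$ and $y=x_0$, which forces $\Omega'\setminus\Omega_0'$ to be null.

Thus $U=\Delta$ on $W$. If $v\in X^+$, then $[x_0+tv]\in W$ for small $t>0$. So $W$ spans $X$, and likewise $\Delta(W)$ spans $Y$. Therefore $U$ is a lattice isomorphism from $X$ onto $Y$. Being positive, it is bounded.

It remains to prove that $\|Uv\|=\|v\|$. By density we may assume that $|v|$ is dominated by a multiple of $x_0$. Fix $t>0$ so small that $x_0+t\sigma v\geq0$ and $[x_0+t\sigma v]\in W$ for every measurable $\sigma:\Omega\to\{-1,1\}$. Choose an increasing family of sets $(E_\tau)_{0\leq\tau\leq1}$ with $\mu(E_\tau)=\tau$, and put $\sigma_\tau=2\cdot\one_{E_\tau}-1$. The function
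$$\tau\mapsto\|x_0+t\sigma_\tau v\|-\|x_0-t\sigma_\tau v\|$$
is continuous and takes opposite values at $0$ and $1$. So it vanishes at some $\tau$. For this $\tau$, the difference of the points $[x_0\pm t\sigma_\tau v]\in W$ is a non-zero scalar multiple of $\sigma_\tau v$. Since $U$ preserves distances in $W$, we obtain $\|Uv\|=\|U(\sigma_\tau v)\|=\|\sigma_\tau v\|=\|v\|$.
\end{proof}

\section{Positive spheres which do not determine the norm}\label{sec:example}

Before passing from local to global linearity, we show that no extension theorem can hold for all Banach lattices, nor for all infinite-dimensional reflexive ordered Banach spaces with a generating cone.

\begin{example}\label{ex:spin}
Let $H$ be a real Hilbert space with norm $|\cdot|$. Consider $V=\mathbb R\one\oplus H$, ordered by the cone $\{\alpha\one+v:\alpha\geq|v|\}$. If $\dim H\geq2$, this is a real spin factor with its usual order. Put $\kappa=\frac65$ and, for $\lambda\in\{\frac25,\frac35\}$, let $V_\lambda$ be $V$ with the norm
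$$\|\alpha\one+v\|_\lambda=\max\big\{2|\alpha|,\ 2|v|,\ (\kappa+\lambda)|\alpha|+(\kappa-\lambda)|v|,\ (\kappa-\lambda)|\alpha|+(\kappa+\lambda)|v|\big\}.$$
Both values of $\lambda$ satisfy $\kappa^2+\lambda^2=\kappa+\lambda$. The positive sphere of $V_\lambda$ consists of the points
$$p_\lambda(v)=\psi_\lambda(|v|)\one+v\quad\big(|v|\leq\tfrac5{12}\big),\qquad\text{where}\quad\psi_\lambda(r)=\min\Big\{\frac12,\ \frac{1-(\kappa-\lambda)r}{\kappa+\lambda}\Big\}.$$
The function $\psi_\lambda$ has Lipschitz constant $L=\frac{\kappa-\lambda}{\kappa+\lambda}<1$, and
$$(\kappa-\lambda)L+(\kappa+\lambda)=\frac{2(\kappa^2+\lambda^2)}{\kappa+\lambda}=2.$$
It follows that $\|p_\lambda(v)-p_\lambda(w)\|_\lambda=2|v-w|$. Hence $p_{2/5}(v)\mapsto p_{3/5}(v)$ is a surjective isometry between the two positive spheres.

This isometry fixes the points $\frac12\one+v$ with $|v|\leq\frac16$, and these points span $V$. A linear extension would thus be the identity. But $\psi_{2/5}(\frac14)=\frac12$ and $\psi_{3/5}(\frac14)=\frac{17}{36}$, so there is no linear extension.

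In terms of the eigenvalues $a=\alpha+|v|$ and $b=\alpha-|v|$, the norm reads
$$\max\big\{|a|+|b|,\ \kappa|a|+\lambda|b|,\ \lambda|a|+\kappa|b|\big\}.$$
For $H=\mathbb R^3$ we obtain two unitarily invariant norms on the Hermitian $2\times2$ matrices. For $H=\mathbb R$ we obtain two symmetric lattice norms on $\mathbb R^2$. These norms are different and have the same normalized atoms, so the two lattices are not lattice isometric, although their positive spheres are isometric.
\end{example}

\section{Surjective isometries between positive spheres of Banach lattices}\label{sec:main}

In this section $X$ and $Y$ are no longer assumed to be separable. A surjective isometry $\Delta:\SX\to\SY$ has a positively homogeneous extension $\widehat\Delta:X^+\to Y^+$, given by $\widehat\Delta(v)=\|v\|\Delta([v])$ and $\widehat\Delta(0)=0$. This map is a norm-preserving bijection. By \eqref{eq:normalize}, both $\widehat\Delta$ and its inverse are $3$-Lipschitz. Every linear extension of $\Delta$ agrees with $\widehat\Delta$ on $X^+$, so there is at most one.

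We begin with two standard reductions.

\begin{lemma}\label{l:reflexive}
Let $X$ and $Y$ be Banach lattices with isometric positive spheres. If $X$ is reflexive, then so is $Y$.
\end{lemma}

\begin{proof}
The map $y\mapsto(\widehat\Delta^{-1}(y^+),\widehat\Delta^{-1}(y^-))$ is a bi-Lipschitz embedding of $Y$ into $X\oplus X$. A separable Banach space which embeds bi-Lipschitzly into a reflexive space embeds into it isomorphically \cite[Chapter 7]{BL}. Hence every separable closed subspace of $Y$ is reflexive, and so is $Y$.
\end{proof}

\begin{lemma}\label{l:separable}
Let $\Delta:\SX\to\SY$ be a surjective isometry. For every countable set $E\subseteq X$ there are separable closed sublattices $X_0\subseteq X$ and $Y_0\subseteq Y$ with $E\subseteq X_0$ and $\Delta(\mathrm S_{X_0^+})=\mathrm S_{Y_0^+}$. If $X$ is atomless with order continuous norm, then $X_0$ can be chosen atomless.

If for every $E$ one can choose such a pair so that $\Delta|_{\mathrm S_{X_0^+}}$ extends to a lattice isometry from $X_0$ onto $Y_0$, then $\Delta$ extends to a lattice isometry from $X$ onto $Y$.
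\end{lemma}

\begin{proof}
Construct increasing sequences $(X_n)_{n\geq1}$ and $(Y_n)_{n\geq1}$ of separable closed sublattices with
$$E\subseteq X_1,\qquad\Delta(\mathrm S_{X_n^+})\subseteq Y_n,\qquad\Delta^{-1}(\mathrm S_{Y_n^+})\subseteq X_{n+1}.$$
Let $X_0$ and $Y_0$ be the closures of their unions.

If $X$ is atomless with order continuous norm, each $v\in\SX$ is a finite sum of disjoint positive elements $v_i$ of norm less than $\frac13$. We include in $X_{n+1}$ one such decomposition for each $v$ in a countable dense subset of $\mathrm S_{X_n^+}$. Suppose that $u\in\mathrm S_{X_0^+}$ is an atom of $X_0$, and take one of these $v$ with $\|u-v\|<\frac13$. At most one term of the sum $u\wedge v=\sum_iu\wedge v_i$ is non-zero, so $\|u\wedge v\|<\frac13$. This contradicts $\|u-u\wedge v\|\leq\|u-v\|<\frac13$.

Under the last hypothesis, $\widehat\Delta$ is additive. It therefore extends to a linear bijection $U:X\to Y$ with $U(X^+)=Y^+$. Such a map is a lattice isomorphism, and $\|Uv\|=\|U|v|\|=\|v\|$.
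\end{proof}

To cross the corners of the sphere we need a result from variational analysis. Let $K$ be a closed subset of a Banach space $X$ and let $y\in K$. A functional $\xi\in X^*$ is a \emph{Fr\'echet normal} to $K$ at $y$ if $\xi(v-y)\leq o(\|v-y\|)$ as $v\to y$ within $K$. If $X$ is an Asplund space, then the boundary points of $K$ which admit a non-zero Fr\'echet normal are dense in the boundary of $K$ (B.S. Mordukhovich and Y. Shao \cite{MS}; see also \cite[Corollary 2.21]{Mordukhovich}).

We can now prove the main theorem.

\begin{theorem}\label{t:main}
Let $X$ and $Y$ be Banach lattices, with $X$ atomless. Assume that $X$ is reflexive or, more generally, that both $X$ and $Y$ are Asplund spaces with order continuous norm. Then every surjective isometry $\Delta:\SX\to\SY$ extends uniquely to a lattice isometry from $X$ onto $Y$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l:reflexive} and~\ref{l:separable}, we may assume that $X$ and $Y$ are separable and admissible. Apply Proposition~\ref{p:local} at one regular point, and let $U$ be the resulting lattice isometry. The map $g=U^{-1}\Delta$ is a surjective isometry of $\SX$, and the interior $\mathcal O$ of its set of fixed points is non-empty. Near each regular point $x$, the map $g$ agrees with a lattice isometry $V_x$ of $X$ which is a weighted composition. We have to show that $\mathcal O=\SX$. Suppose that this is false.

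\emph{Step 1: choice of a boundary point.} The set
$$O=\{v\in X\setminus\{0\}:[|v|]\in\mathcal O\}$$
is open, and it is a non-empty proper subset of the connected set $X\setminus\{0\}$. So $K=X\setminus O$ has a non-zero boundary point. It therefore has a non-zero boundary point $y_0$ with a non-zero Fr\'echet normal $\xi$. Since $K$ is invariant under dilations and changes of sign, we may assume that $y_0\in\SX\setminus\mathcal O$. After rescaling $\xi$, we can pick $e\in X$ with $\|e\|=\eta$ and $\xi(e)=3$. By the definition of a Fr\'echet normal, there is $\delta\in(0,1]$ such that
\begin{equation}\label{eq:inside}
y_0+\delta u\in O\qquad\text{whenever }\|u\|\leq2\text{ and }\xi(u)\geq1.
\end{equation}

We shall prove that $V_x$ is the identity for every regular $x$ with $\|x-y_0\|\leq\eta\delta$. Since the regular points are dense, $g$ will then fix a neighbourhood of $y_0$, contrary to $y_0\notin\mathcal O$.

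Take such an $x$, write $V_x=\omega\Theta$, and assume that $V_x$ is not the identity. If $\theta$ were the identity, then multiplication by $\omega>0$ would be an isometry, which forces $\omega=1$. Hence there is a non-null set $C_0$ disjoint from $\theta C_0$.

\emph{Step 2: a fixed point with a bump.} Given a non-null set $C\subseteq C_0$, put
$$D=\theta C,\qquad h=[\one_C],\qquad k=V_xh,\qquad q=\delta^{-1}(y_0+\delta e)\one_D.$$
By \eqref{eq:small}, we can choose $C$ so small that
$$|\xi(h)|\leq1,\quad|\xi(q)|\leq1,\quad\|q\|\leq\eta,\quad|x^*(h)|\leq\eta,\quad\|x\one_C\|\leq\eta.$$
Then $u=e+h-q$ satisfies the conditions in \eqref{eq:inside}. So the point $z=[|y_0+\delta u|]$ is fixed by $g$. Since
$$y_0+\delta u=(y_0+\delta e)\one_{D^c}+\delta h,$$
the function $z$ vanishes on $D$. Furthermore, $\big\||y_0+\delta u|-(x+\delta h)\big\|\leq3\eta\delta$ and $\|x+\delta h\|\geq1$. Putting $z_1=[x+\delta h]$, we deduce from \eqref{eq:normalize} that
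\begin{equation}\label{eq:zz}
\|z-z_1\|\leq6\eta\delta.
\end{equation}

\emph{Step 3: moving $x$ along $h$ hardly brings it closer to $z$.} For small $t>0$ we have $1\leq\|x+th\|\leq1+2\eta t$. Also, $g([x+th])=[g(x)+tk]$ and $\|g(x)+tk\|=\|x+th\|$. The function $k\geq0$ is supported on $D$, where $z=0$ and $g(x)\geq0$. Hence $|g(x)+tk-z|\geq|g(x)-z|$. As $g(z)=z$, we obtain
\begin{align*}
\|x+th-z\|&\geq\|[x+th]-z\|-2\eta t=\|[g(x)+tk]-z\|-2\eta t\\
&\geq\|g(x)+tk-z\|-4\eta t\geq\|g(x)-z\|-4\eta t=\|x-z\|-4\eta t.
\end{align*}
By convexity, the resulting inequality holds for every $t>0$:
\begin{equation}\label{eq:slow}
\|x-z\|-\|x+th-z\|\leq4\eta t.
\end{equation}

\emph{Step 4: the contradiction.} Write $\|x+\delta h\|=1+c\delta$ with $0\leq c\leq1$, and take $t=\delta/(1+c\delta)\geq\delta/2$. Then $z_1-x=t(h-cx)$, so
$$\|x-z_1\|-\|x+th-z_1\|=t\big(\|h-cx\|-c\big).$$
Clearly $\|h+cx\|\geq1$. If $c>0$, then $1/c\geq\delta$, and convexity gives $\|x+h/c\|\geq2$. In all cases, therefore,
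$$\|h+cx\|\geq\max\{1,2c\}\geq c+\tfrac12.$$
Since $h$ is disjoint from $x\one_{C^c}$ and $\|x\one_C\|\leq\eta$, we have $\|h-cx\|\geq\|h+cx\|-2\eta$. Together with \eqref{eq:zz}, these estimates yield
$$\|x-z\|-\|x+th-z\|\geq\big(\tfrac12-2\eta\big)t-12\eta\delta\geq\big(\tfrac12-26\eta\big)t.$$
This contradicts \eqref{eq:slow}, because $30\eta<\frac12$.
\end{proof}

On an atom there are no small sets to work with. If the norms are smooth, however, Proposition~\ref{p:supports} applies at every point, and the atoms can be handled by a topological argument. We shall use the following two theorems. A compact group which acts continuously and effectively on a connected Riemannian manifold by Lipschitz homeomorphisms is a Lie group (D. Repov\v s and E. \v S\v cepin \cite{RS}). If a non-trivial compact Lie group acts effectively on a connected manifold, then its fixed point set has empty interior (M.H.A. Newman \cite{Newman}; see \cite[\S III.9]{Bredon}).

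\begin{theorem}\label{t:smooth}
Let $X$ and $Y$ be infinite-dimensional Banach lattices whose norms are order continuous and Fr\'echet smooth. Then every surjective isometry $\Delta:\SX\to\SY$ extends uniquely to a lattice isometry from $X$ onto $Y$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:separable}, applied to sets $E$ of infinite linear dimension, we may assume that $X$ and $Y$ are separable.

\emph{Step 1: supports.} Suppose that $x,y\in\SX$ and $\supp y\subseteq\supp x$. The points $[(1-t)x+ty]$, $0\leq t<1$, all have the same support. By Proposition~\ref{p:supports}, the support of their images is a locally constant function of $t$, hence a constant one. Letting $t\to1$, we get $\supp\Delta(y)\subseteq\supp\Delta(x)$. The same holds for $\Delta^{-1}$. So there is a Boolean isomorphism $\theta$ between the measure algebras with $\supp\Delta(x)=\theta(\supp x)$ for all $x\in\SX$. In particular, $\Delta(F_C)=F_{\theta C}$ for every $C$.

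Let $\Omega_0$ be the atomless part of $\Omega$. By Lemma~\ref{l:weights} with $W=\SX$, there is a function $\omega>0$ on $\theta\Omega_0$ such that $\Delta(y)=\omega\Theta y$ on $\theta\Omega_0$ for all $y\in\SX$. For each atom $a$ of $\mu$, give $\omega$ the value $\|\one_a\|/\|\one_{\theta a}\|$ on $\theta a$. Put $U=\omega\Theta$.

\emph{Step 2: $U$ is a lattice isometry.} Let $X_{00}$ be the dense ideal of those elements of $X$ whose support contains only finitely many atoms. Let $0\leq h\in X_{00}$ vanish on a non-null set $A$, and put $x=[\one_A]$ and $x_t=[x+th]$.

Take $C\subseteq A^c$. The derivatives of the norms at $x$ and $\Delta(x)$ vanish on $C$ and $\theta C$, respectively, and they are the norm limits of the derivatives at $x_t$ and $\Delta(x_t)$. Since $\dist(x_t,F_C)=\dist(\Delta(x_t),F_{\theta C})$, Lemma~\ref{l:distance} gives
\begin{equation}\label{eq:tangent}
\lim_{t\downarrow0}t^{-1}\|\Delta(x_t)\one_{\theta C}\|=\|h\one_C\|.
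\end{equation}
On the atomless part of $\theta(A^c)$ we have $\Delta(x_t)=tUh/\|x+th\|$. On the image of an atom contained in $\supp h$, \eqref{eq:tangent} shows that $t^{-1}\Delta(x_t)\to Uh$. On the other atoms of $\theta(A^c)$ both functions vanish. Thus $Uh\in Y$, and $t^{-1}\Delta(x_t)\one_{\theta(A^c)}\to Uh$ in norm. Taking $C=A^c$ in \eqref{eq:tangent}, we find that $\|Uh\|=\|h\|$.

Since $X$ is infinite-dimensional, there are non-null sets $A_n$ with $1>\mu(A_n)\to0$. Let $h\in X_{00}$ be arbitrary. Splitting $|h|$ along $A_1$ shows that $Uh\in Y$ and $\|Uh\|\leq2\|h\|$. As $h\one_{A_n^c}\to h$, it follows that $\|Uh\|=\|h\|$. By density, $U$ maps $X$ isometrically into $Y$. The same argument for $\Delta^{-1}$ shows that $U^{-1}$ maps $Y$ into $X$.

\emph{Step 3: $\Delta=U$.} The surjective isometry $g=U^{-1}\Delta$ of $\SX$ preserves supports, and $g(y)=y$ on $\Omega_0$ for every $y$. It suffices to prove that $g(y)=y$ for $y\in\SX\cap X_{00}$. We use induction on the number $n$ of atoms in $\supp y$. The case $n=0$ is clear.

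Let $n\geq1$, let $e_1,\dots,e_n$ be the normalized indicator functions of these atoms, and put $b=y\one_{\Omega_0}$. The map $g$ restricts to a surjective isometry of the compact set
$$\Sigma=\Big\{b+\sum_{j=1}^n\alpha_je_j\in\SX:\alpha_1,\dots,\alpha_n\geq0\Big\},$$
which contains $y$. By the induction hypothesis, $g$ fixes every point of $\Sigma$ with some $\alpha_j=0$.

If $\|b\|=1$, then deleting one coordinate from a point of $\Sigma$ leaves it in $\Sigma$. Hence $\alpha_j$ is the distance from that point to $F_{\supp e_j}$. This distance is preserved by $g$, so $g$ is the identity on $\Sigma$.

If $\|b\|<1$, then $\{\alpha\in\mathbb R^n:\|b+\sum_j\alpha_je_j\|\leq1\}$ is a convex body with $0$ in its interior. Central projection is therefore a bi-Lipschitz homeomorphism from $\Sigma$ onto a simplex $T\subseteq\mathbb R^{n-1}$. For $n=1$ there is nothing to prove. For $n\geq2$, let $\mathcal K$ be the closure of the group generated by $g|_\Sigma$. It is a compact group of isometries of $\Sigma$, and it acts on $T$ by Lipschitz homeomorphisms which fix the boundary pointwise. Extending them by the identity outside $T$, we obtain an effective action on $\mathbb R^{n-1}$ by Lipschitz homeomorphisms, whose fixed point set has interior points. By the two theorems quoted above, $\mathcal K$ is trivial. Hence $g(y)=y$.
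\end{proof}

A lattice isometry restricts to an isometry between the positive spheres. Theorem~\ref{t:main} thus gives the following identification result.

\begin{corollary}
An atomless reflexive Banach lattice is determined among all Banach lattices, up to lattice isometry, by the metric space of its positive norm-one elements.
\end{corollary}

Example~\ref{ex:spin} shows that the word ``atomless'' cannot simply be deleted from this corollary. Our arguments do not decide whether dimension two is the only exception among Banach lattices. They leave open the lattices which contain $\ell_1$ or whose norm is not order continuous, the non-smooth lattices with atoms, and the lattices of finite dimension at least three.

\end{document}
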